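\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\Tough}{{\sc $t$-Tough}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{.95\textwidth}
#1\\ {\bf Input:} #2\\ {\bf Question:} #3\end{minipage}}\medskip}

\title{Intractability of Toughness Problems on Maximal Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $t$-tough if splitting it into $c\ge2$ components always takes the removal of at least $tc$ vertices. The \Tough\ problem asks whether a given graph has this property. Although the problem has been known to be coNP-complete on general graphs since 1990, Dillencourt's question about the complexity of recognizing $1$-tough maximal planar graphs has remained open. We answer it by showing that \Tough\ is coNP-complete on maximal planar graphs for every rational $t$ with $\frac12<t\le2$. The lower end of this range is best possible. For $\frac32<t\le 2$ the hardness holds even on $4$-connected maximal planar graphs, all of which are Hamiltonian.
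\end{abstract}

\section{Introduction}

The toughness of a non-complete graph is the smallest ratio between the size of a vertex cut and the number of components that the cut leaves. Chv\'atal~\cite{Chvatal} introduced it in the study of Hamiltonian cycles. Every Hamiltonian graph is $1$-tough, but the converse fails.

Toughness has been studied from both the structural and the algorithmic side~\cite{survey}. Bauer, Hakimi and Schmeichel~\cite{BHS} proved that recognizing $t$-tough graphs is coNP-complete for every positive rational $t$. For $t=1$ this remains true on bipartite graphs~\cite{KLM} and on cubic graphs~\cite{BHMS}. Katona and Varga~\cite{KV} extended the bipartite case to all $t\le1$. In contrast, toughness can be computed in polynomial time on claw-free graphs~\cite{MS}, split graphs~\cite{Woeginger} and graphs of bounded treewidth~\cite{KK}.

Maximal planar graphs are a central class on the structural side. Dillencourt~\cite{Dillencourt} proved that Delaunay triangulations are $1$-tough, so a violation of $1$-toughness is an obstruction to Delaunay realizability. The relation between toughness and Hamiltonicity in maximal planar graphs is still an active subject; see~\cite{Shan} for a recent result. The hardness results above do not apply to this class, as their constructions are not planar.

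The complexity of recognizing $1$-tough maximal planar graphs is a question of Dillencourt, recorded in the 2006 survey~\cite{survey}. We know of no published answer. We settle it as one case of the following result.

\begin{theorem}\label{thm:main}
For every rational $t$ with $\frac12<t\le2$, \Tough\ is coNP-complete on maximal planar graphs.
\end{theorem}

Our approach has parallels with the work of Majumdar, Neogi, Raman and Vaishali~\cite{MNRV} on edge deletion to K\"onig graphs. Their W[1]-hardness proof gives every vertex a pendant partner and adds a set of vertices that is forced into the cover. Since a matching has to saturate the cover, a solution has no slack. They also show that, once the matching is fixed, its edges act as negative $2$-clauses and the other edges act as positive $2$-clauses. The additional hardness comes from the freedom to give up edges of the matching.

In our reduction, the square of a spanning path similarly leaves a violating cut no slack. It supplies the negative clauses, and the other edges supply the positive ones. Our step beyond $2$-SAT is the freedom to leave a stretch of the path uncut. We add low-degree vertices shared among several cut vertices, which lets us tune the ratio to $t$. Pendant vertices and a forced set already appear in the toughness reduction of~\cite{BHS}. In both~\cite{BHS} and~\cite{MNRV} the forced set is joined to the whole rest of the graph, which planarity forbids. We force our vertices by edges that run around the outside of the drawing.

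\section{Preliminaries}

Graphs are finite and simple, and $c(G)$ is the number of components of $G$. To \emph{join} two vertices is to add an edge between them if there is none. A \emph{triangulation} is a maximal planar graph with at least four vertices. Triangulations are $3$-connected, and every face of a $2$-connected plane graph is bounded by a cycle.

\begin{definition}
A set $S\subseteq V(G)$ is \emph{$t$-violating} if $c(G-S)\ge2$ and $t\cdot c(G-S)>|S|$. The graph $G$ is \emph{$t$-tough} if it has no $t$-violating set.
\end{definition}

For a fixed positive rational $t$, we study the following problem.

\defproblem{\Tough}{A graph $G$}{Is $G$ $t$-tough?}

A violating set certifies a negative answer, so the problem is in coNP. A planar graph of connectivity $\kappa$ has toughness greater than $\kappa/2-1$~\cite{GPS}. Hence all triangulations are $\frac12$-tough, and Theorem~\ref{thm:main} cannot be extended to smaller $t$ unless $\mathrm{P}=\mathrm{NP}$.

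\subsection{Planar Satisfiability}

Consider a CNF formula in which every clause has at most three literals, all positive or all negative. A \emph{monotone rectilinear drawing} represents the variables by disjoint segments of the $x$-axis. Each clause is a horizontal segment, above the axis if it is positive and below if it is negative. It is connected to its variables by vertical \emph{legs}, and there are no crossings.

\begin{theorem}[de Berg and Khosravi~\cite{dBK}]\label{thm:sat}
It is NP-complete to decide whether a formula, given with a monotone rectilinear drawing, is satisfiable.
\end{theorem}

By doubling legs, we may assume that every clause has exactly three legs.

\subsection{Properties of Strips}

The \emph{strip} $P$ has vertices $v_1,\dots,v_N$, where $N\ge 4$, and two vertices are adjacent when their indices differ by $1$ or $2$. We draw it as a band of triangles whose two \emph{sides} are the paths $v_1v_3v_5\dots$ and $v_2v_4v_6\dots$. If $p=v_i$, then $p+j$ denotes $v_{i+j}$.

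A \emph{run} of $X\subseteq V(P)$ is a maximal set of consecutive vertices in $X$. Let $r(X)$ count the runs that have at least two vertices and contain neither $v_1$ nor $v_N$. Two successive vertices of $P-X$ are adjacent unless such a run lies between them. Thus
\begin{equation}\label{eq:strip}
c(P-X)\le r(X)+1\le |X|/2+1 .
\end{equation}
We call $X$ \emph{tight} if it is nonempty, avoids $v_1$ and $v_N$, and all its runs have exactly two vertices. The components of $P-X$ are then intervals, which we call \emph{arcs}.

\begin{lemma}\label{lem:strip}
Let $B$ be a graph containing $P$, let $S\subseteq V(B)$ satisfy $c(B-S)\ge2$, and put $X=S\cap V(P)$. Suppose that one of the following holds.
\begin{enumerate}
\item $V(B)=V(P)$ and $c(B-S)\ge|S|/2+1$.
\item $B$ has exactly one further vertex $y$, this vertex is adjacent to $v_1,v_2,v_{N-1},v_N$, and $c(B-S)>|S|/2$.
\end{enumerate}
Then $X$ is tight, and no edge of $B$ joins two different arcs.
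\end{lemma}

\begin{proof}
In the first case, $c(B-X)\le c(P-X)$ and~\eqref{eq:strip} all hold with equality. Since $c(B-X)\ge 2$, this gives both conclusions.

In the second case, if $y\in S$, then $2c(B-S)\ge|X|+2$, and the first case applies to $B-y$. Suppose that $y\notin S$. Let $e$ be the number of the pairs $\{v_1,v_2\}$, $\{v_{N-1},v_N\}$ that are contained in $X$. Then $|X|\ge2r(X)+2e$. If $e=2$, then $y$ adds at most one component to $P-X$. If $e=1$, it adds none. If $e=0$, it merges the first and last components of $P-X$, which are distinct because $c(B-S)\ge2$. In each case $c(B-S)\le r(X)+e\le|S|/2$, a contradiction.
\end{proof}

\subsection{Satellites}

Let $w_1\dots w_n$ be a path on the outer face of a plane graph, and let $0\le\sigma<1$ be such that $\sigma n$ is an integer. To \emph{attach satellites of density $\sigma$} is to add $\sigma n$ new vertices, where the $j$-th is adjacent to $w_i$ exactly when the open intervals $(\frac{j-1}{\sigma},\frac j\sigma)$ and $(i-1,i)$ meet. If $\sigma=0$, nothing is added.

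\begin{lemma}\label{lem:sat}
Every satellite has at least two neighbours. The satellites can be drawn on the outer face so that all new bounded faces are triangles and all satellites remain on the outer face. For every vertex set $X$, at most $\sigma|X\cap\{w_1,\dots,w_n\}|$ satellites have all their neighbours in $X$.
\end{lemma}

\begin{proof}
The interval of a satellite has length $1/\sigma>1$, so its neighbours form a subpath with at least one edge. These subpaths are edge-disjoint, and we draw each satellite as a fan over its subpath. The intervals of $j$ satellites have total length $j/\sigma$, so they meet at least $j/\sigma$ unit intervals.
\end{proof}

\section{coNP-hardness for $1\le t\le2$}\label{sec:main}

This section establishes the main part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:high}
For every rational $t\in[1,2]$, \Tough\ is coNP-hard on triangulations.
\end{theorem}

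\noindent\textbf{The Reduction.} Let $\varphi$ be a formula with a monotone rectilinear drawing. We build a triangulation $G$ that has a $t$-violating set if and only if $\varphi$ is satisfiable. Put
\[ \rho=\frac1t-\frac12\in\Big[0,\frac12\Big]. \]
Fix an integer $m\ge1$ such that $\rho m$ is an integer, and fix an integer $D\ge3$. The graph consists of one long strip $P$ with vertices and edges added along its two sides. We first describe the gadgets, each of which occupies an interval of $P$.

\medskip\noindent\emph{Blocks.} A block contains $2m$ \emph{walls}, each a pair of consecutive vertices. Between successive walls is an \emph{inner spacer} of $4D+2$ vertices. On each side of the block, let $w_1,\dots,w_{2m}$ be the wall vertices on that side, and do the following.
\begin{enumerate}
\item For each $i<2m$ there are $2D+1$ vertices between $w_i$ and $w_{i+1}$ on this side. Join $w_i$ to the first $D+1$ of them, join $w_{i+1}$ to the last $D+1$, and join $w_i$ to $w_{i+1}$.
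\item Attach satellites of density $\rho$ to the path $w_1\dots w_{2m}$. As $\rho m$ is an integer, no satellite is adjacent to both $w_m$ and $w_{m+1}$.
\item The boundary on this side is now a path from $w_1$ to $w_{2m}$ through the edge $w_mw_{m+1}$. Join $w_{m+1}$ to every vertex that precedes $w_m$ on this path. Then join $w_1$ to every vertex that follows $w_{m+1}$.
\end{enumerate}
A block is thus a triangulated disc, bounded by a $4$-cycle on its first and last walls. It has $4m$ wall vertices and $4\rho m$ satellites. Each of its edges has an end in a wall or lies within an inner spacer.

\medskip\noindent\emph{Switches.} A switch consists of two blocks with no vertex between them. If $\{p,p+1\}$ is the last wall of the first block, then $\{p+2,p+3\}$ is the first wall of the second. The \emph{ports} of the switch are $p$ and $p+3$. They lie in different blocks and on opposite sides.

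\medskip\noindent\emph{Clause gadgets.} A \emph{spacer} is an interval of four or five vertices. The choice of length lets us put each port on the side where we need it. A clause gadget consists of a switch, a spacer, a \emph{middle block}, a spacer and a second switch. It has three \emph{inputs}, all on the same side: the port in the first block of the first switch, a vertex in the first wall of the middle block, and the port in the second block of the second switch.

The remaining ports, $a$ in the first switch and $b$ in the second, lie on the other side. We join them by a \emph{clause edge} drawn along that side. Let $w$ be the vertex of the last wall of the middle block on that side. We triangulate the face enclosed by $ab$ by joining $a$ to all its vertices between $a$ and $w$, and $b$ to all its vertices between $w$ and $b$, including $w$ in both cases.

\medskip\noindent\emph{Layout.} Rescale the drawing of $\varphi$ so that the clauses have even integer heights. Let $h\ge3$ be an odd integer exceeding all their absolute values. The \emph{rows} are the $M=2h+1$ horizontal lines at heights $h,h-1,\dots,-h$. The strip starts at the left end of the top row and traverses the rows in alternating directions, as in Figure~\ref{fig:layout}. We take $N$ even, with $v_1$ on the lower side of the top row and $v_N$ on the upper side of the bottom row. The strip carries the following \emph{pieces}, in the order in which it meets them.
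\begin{itemize}
\item Each variable has a switch, with one port facing up and one facing down.
\item Each point where a leg crosses a row, strictly between the ends of the leg, has a switch with one port facing up and one facing down.
\item Each clause has a clause gadget whose inputs face the axis.
\item There is a block $T_0$ at the start of the top row, a block $T_i$ at the $i$-th bend for $0<i<M$, and a block $T_M$ at the end of the bottom row.
\end{itemize}
Before the first piece, after the last, and between any two successive pieces we put a \emph{joint}. It consists of a spacer, a block called an \emph{anchor}, and another spacer.

Each leg becomes a sequence of edges between adjacent rows, called \emph{links}. On a switch of the leg, call the port facing the axis \emph{near} and the other port \emph{far}. The first link joins the port of the variable that faces the leg to the near port of the first switch. Each far port is then linked to the next near port, except that the last is linked to an input of the clause. The three legs of a clause use its three inputs in left-to-right order. The links do not cross, because the legs do not.

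Next, choose a vertex $q_i$ in the first wall of each $T_i$. Take $q_0$ on the upper side, $q_M$ on the lower side, and every other $q_i$ on the outer side of its bend. Join $v_1$ to $q_M$ and to the $q_i$ at the left bends. Join $v_N$ to $q_0$ and to the $q_i$ at the right bends. In the drawing of Figure~\ref{fig:layout}, the edges $v_1v_2$ and $v_{N-1}v_N$ remain on the outer face. If $t>1$, place a new vertex $y$ in that face and join it to $v_1,v_2,v_{N-1},v_N$. If $t=1$, there is no vertex $y$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[line width=3pt,gray] (-1,0)--(6,0) arc(90:-90:0.3)--(0,-0.6)
 arc(90:270:0.3)--(6,-1.2) arc(90:-90:0.3)--(0,-1.8) arc(90:270:0.3)--(7,-2.4);
\draw (-1,0)--(-0.3,-0.9) (-1,0)--(-0.3,-2.1);
\draw (7,-2.4)--(6.3,-1.5) (7,-2.4)--(6.3,-0.3);
\draw[rounded corners] (-1,0)--(-1,-2.9)--(5.6,-2.9)--(6,-2.4);
\draw[rounded corners] (7,-2.4)--(7,0.5)--(0.4,0.5)--(0,0);
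\foreach \x/\y in {-1/0,0/0,6.3/-0.3,-0.3/-0.9,6.3/-1.5,-0.3/-2.1,6/-2.4,7/-2.4}
 \fill (\x,\y) circle(2.2pt);
\node[left] at (-1,0) {$v_1$};     \node[right] at (7,-2.4) {$v_N$};
\node[above left] at (0,0) {$q_0$};\node[left] at (6.25,-0.3) {$q_1$};
\node[right] at (-0.25,-0.9) {$q_2$};\node[left] at (6.25,-1.5) {$q_3$};
\node[right] at (-0.25,-2.1) {$q_4$};\node[below right] at (6,-2.4) {$q_M$};
\end{tikzpicture}
\caption{The strip (grey) and the edges at its two ends, shown schematically with five rows. Links run between adjacent rows.}
\label{fig:layout}
\end{figure}

Finally, for every face $f$ that is not yet a triangle, choose an anchor that borders $f$. Let $\alpha_f$ be the vertex of its first wall that lies on $f$, and join $\alpha_f$ to all other vertices of $f$. The resulting graph is $G$.

\begin{claim}\label{cl:tri}
The last step is well defined, and $G$ is a triangulation that can be built in polynomial time.
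\end{claim}

\begin{proof}
Before the last step the graph is plane and $2$-connected, so its faces are bounded by cycles. The faces within the strip, within blocks and under clause edges are triangles, as are $yv_1v_2$ and $yv_{N-1}v_N$ if $y$ is present.

Every other face runs along a joint. To see this for a face between two adjacent rows, note that one of the two rows has odd height. Apart from the blocks $T_i$, its only pieces are switches of legs, each with a single link on either side, and successive pieces are separated by joints. The remaining faces run along the top row, the bottom row, or the first or last joint.

The edges $v_1q_M$ and $q_0v_N$ ensure that the two sides of a joint lie on different faces. So $\alpha_f$ lies on no non-triangular face other than $f$, and its only neighbours on $f$ are its two neighbours along the boundary. The last step therefore triangulates each face without creating parallel edges. All gadgets have constant size, and there are polynomially many of them.
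\end{proof}

We now determine what a violating set must look like.

\begin{claim}\label{cl:tight}
If $S$ is $t$-violating in $G$, then $X=S\cap V(P)$ is tight, and no edge of $G$ joins two different arcs.
\end{claim}

\begin{proof}
Let $B$ be $G$ without its satellites, and put $S_B=S\cap V(B)$. Satellites are pairwise nonadjacent. So a component of $G-S$ either meets $B$ or is a single satellite whose neighbours all lie in $S_B$. Lemma~\ref{lem:sat} gives
\[ c(G-S)\le c(B-S_B)+\rho|S_B| . \]
Since $c(G-S)>|S_B|/t=|S_B|/2+\rho|S_B|$, we get $c(B-S_B)>|S_B|/2$. When $t=1$, we have $c(G-S)\ge|S_B|+1$, and hence $c(B-S_B)\ge|S_B|/2+1$.

If $c(B-S_B)\le1$, then some satellite is a component of $G-S$. This implies $|S_B|\ge2$, contradicting $c(B-S_B)>|S_B|/2$. Thus $c(B-S_B)\ge2$, and Lemma~\ref{lem:strip} applies.
\end{proof}

\begin{claim}\label{cl:logic}
Let $X\subseteq V(P)$ be tight, and suppose that no edge of $G$ joins two different arcs. Then
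\begin{enumerate}
\item $X$ contains $q_0,\dots,q_M$ and at least one end of every link;
\item no switch has both ports in $X$;
\item no clause gadget has all three inputs in $X$.
\end{enumerate}
\end{claim}

\begin{proof}
Recall that $v_1,v_N\notin X$. If $q_0,q_M\notin X$, then the edges $v_1q_M$ and $q_0v_N$ put all of $P$ in one arc, although $X\neq\emptyset$. If $q_0\in X$, its run lies between $v_1$ and $q_M$, so the edge $v_1q_M$ forces $q_M\in X$. Symmetrically, $q_M\in X$ forces $q_0\in X$. Hence both are in $X$. Every other $q_i$ is adjacent to $v_1$ or $v_N$, with the run of $q_0$ or $q_M$ in between, so $q_i\in X$. The two ends of a link have some $q_i$ between them on the strip. Thus one of the ends is in $X$.

Consider a switch with ports $p$ and $p+3$. Suppose that $p\in X$ and $p+1\notin X$. Then $\{p-1,p\}$ is a run. By the first step in the construction of a block, $p+1$ is adjacent to $p-3$, $p-5$ and $p-7$. These vertices lie beyond the run, so all three are in $X$. The run of $p-5$ also contains $p-4$ or $p-6$, and so has at least three vertices, which is impossible. Therefore $p\in X$ implies $p+1\in X$. Symmetrically, $p+3\in X$ implies $p+2\in X$. If both ports were in $X$, there would be a run of at least four vertices.

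Finally, suppose that all three inputs of a clause gadget are in $X$. By the second part, the ends $a,b$ of its clause edge are not in $X$. The run of the middle input lies between them, so $ab$ joins different arcs, a contradiction.
\end{proof}

When $t>\frac32$, every vertex cut of size at most three is $t$-violating. By the last two claims, a violating set has at least $M+1>3$ vertices. This has the following consequence.

\begin{corollary}\label{cor:four}
If $t>\frac32$, then $G$ is $4$-connected.
\end{corollary}

It remains to verify the two directions of the reduction.

\begin{claim}\label{cl:yes}
If $\varphi$ is satisfiable, then $G$ has a $t$-violating set.
\end{claim}

\begin{proof}
Fix a satisfying assignment. We declare some blocks \emph{active}, and let $X$ be the union of all their walls. The anchors and the blocks $T_i$ are active. In each switch exactly one block is active, and we specify it by naming its port.
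\begin{itemize}
\item For a variable, take the upper port if it is true and the lower port otherwise.
\item On a leg whose literal is true, take the far ports. On other legs, take the near ports.
\item In a switch of a clause gadget, take the input if its literal is false and the other port otherwise.
\end{itemize}
The middle block of a clause gadget is active exactly when the literal of the middle input is false.

No two active walls are adjacent on the strip, so $X$ is tight. If there are $r$ active walls, then $|X|=2r$ and there are $r+1$ arcs. We check that no edge joins two different arcs.

Every link has an end in $X$ by the choices above. So do the edges $v_1q_i$ and $v_Nq_i$ and all edges at the vertices $\alpha_f$. An edge of an active block has an end in $X$ or lies within an inner spacer. An inactive block, together with its satellites, touches only one arc.

Now consider a clause gadget. If the literal of its first or third input is true, then $a\in X$ or $b\in X$. Otherwise the middle literal is true. Then the middle block and the blocks of $a$ and $b$ are all inactive, so $a$ and $b$ lie in the same arc. Next take an edge $au$ added under the clause edge, with $a,u\notin X$. The block of $a$ is inactive. Also, $u$ either precedes the middle block or is one of its wall vertices, in which case that block is inactive too. So $a$ and $u$ lie in the same arc. The same holds for the edges added at $b$.

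Let $S=X$ if $t=1$, and $S=X\cup\{y\}$ if $t>1$. The arcs lie in distinct components of $G-S$, and each of the $2\rho r$ satellites of active blocks is a further component. Hence
\[ c(G-S)=r+1+2\rho r=1+\frac{2r}{t} . \]
So $t\cdot c(G-S)=2r+t$. This exceeds $|S|$, which is $2r$ for $t=1$ and $2r+1$ for $t>1$.
\end{proof}

\begin{claim}\label{cl:no}
If $G$ has a $t$-violating set, then $\varphi$ is satisfiable.
\end{claim}

\begin{proof}
Let $X$ be the tight set given by Claim~\ref{cl:tight}. Set a variable to true exactly when its upper port is in $X$. By Claim~\ref{cl:logic}, each clause has an input outside $X$. Follow the leg of that input towards the axis. The link at the input has its other end, a far port, in $X$. The near port of the same switch is then outside $X$, so the next far port is in $X$, and so on. Thus the port of the variable that faces this leg is in $X$. For a positive clause this is the upper port, and the variable is true. For a negative clause it is the lower port. The upper port is then outside $X$, and the variable is false. In both cases the clause is satisfied.
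\end{proof}

Theorem~\ref{thm:high} follows from Theorem~\ref{thm:sat} and Claims~\ref{cl:tri}, \ref{cl:yes} and~\ref{cl:no}. Together with Corollary~\ref{cor:four}, the same reduction gives the next statement. The graphs in it are Hamiltonian by Whitney's theorem~\cite{Whitney}.

\begin{theorem}
For every rational $t$ with $\frac32<t\le2$, \Tough\ is coNP-complete on $4$-connected triangulations.
\end{theorem}

\section{Toughness below One}

Fix a rational $t$ with $\frac12<t<1$. We start from the graph built for $t=1$ and attach a gadget to each wall vertex. The gadget lowers the effective cost of deleting that vertex from $1$ to $t$.

\subsection{A triangulation of toughness exactly $t$}

\begin{lemma}\label{lem:bud}
There is a $t$-tough triangulation $K$ with a vertex $o$ of degree three and a set $Y_0$ such that $o\notin Y_0$, $N(o)\subseteq Y_0$ and $|Y_0|=t\cdot c(K-Y_0)$.
\end{lemma}

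\begin{proof}
Since $1<1/t<2$, we can choose $n$ so that $\ell=(n+2)/t-n$ is an integer with $3\le\ell<n$. Draw a cycle $Z=x_1z_1x_2z_2\dots x_nz_n$, and join a vertex $s$ inside it to all of $Z$. Outside, add the cycle $x_1x_2\dots x_n$, and attach satellites of density $\ell/n$ to the path $x_1\dots x_n$. Join a last vertex $s'$ to all vertices of the outer face, which include all satellites. The result is a triangulation $K$. Put $o=z_1$ and $Y_0=\{x_1,\dots,x_n,s,s'\}$. Then $c(K-Y_0)=n+\ell=|Y_0|/t$.

Let $Y$ satisfy $c(K-Y)\ge2$, and put $j=|Y\cap V(Z)|$. We have $|Y|\ge3$, and $Z-Y$ has at most $\max(1,j)$ components. If $s,s'\in Y$, then $j\ge1$, and Lemma~\ref{lem:sat} gives
\[ c(K-Y)\le j+\frac{\ell}{n}\min(j,n)\le j+\Big(\frac1t-1\Big)j+\frac2t\le\frac{|Y|}{t}. \]
If $s\notin Y$, the remaining vertices of $Z$ lie in the component of $s$. If $s'\notin Y$, the remaining satellites lie in the component of $s'$. So if exactly one of $s,s'$ is in $Y$, then $c(K-Y)\le1+\max(1,j)\le|Y|$. If neither is in $Y$, then $c(K-Y)\le2$. In both cases $c(K-Y)\le|Y|/t$.
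\end{proof}

\subsection{coNP-hardness}

\begin{theorem}\label{thm:low}
For every rational $t$ with $\frac12<t<1$, \Tough\ is coNP-hard on triangulations.
\end{theorem}

\begin{proof}
Choose an integer $d$ with $d(1-t)\ge t$. Let $G$ be the graph of Section~\ref{sec:main} for toughness $1$, built with $D=2d+4$. For each wall vertex $v$, choose an inner spacer next to its wall. In the first step of the block construction, $v$ was joined to vertices $u_0,\dots,u_D$ of that spacer, listed by increasing distance from $v$. Put $U_v=\{u_3,\dots,u_{2d+3}\}$. These sets are pairwise disjoint.

For every $v$, delete the edges $vu_j$ with $3<j<2d+3$, and call the resulting graph $G^-$. The proofs of Claims~\ref{cl:tight}, \ref{cl:logic} and~\ref{cl:no} do not use the deleted edges. So if $G^-$ has a $1$-violating set, then $\varphi$ is satisfiable.

In each new face $vu_3\dots u_{2d+3}$, place a copy $Q_v$ of $K-o$, drawn with $N(o)$ as its outer triangle. Identify one corner of that triangle with $v$, and call the other two $g_v$ and $g'_v$. Join $g_v$ to $u_3,\dots,u_{d+3}$, and join $g'_v$ to $u_{d+3},\dots,u_{2d+3}$. The resulting graph $G'$ is a triangulation, and it is built in polynomial time.

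\begin{claim}\label{cl:lowyes}
If $\varphi$ is satisfiable, then $G'$ has a $t$-violating set.
\end{claim}

\begin{proof}
Claim~\ref{cl:yes} gives a set $S$ of wall vertices with $c(G-S)=|S|+1$. Let $S'$ be the union of the copies of $Y_0$ in the graphs $Q_v$ with $v\in S$. Each copy contains $v$, $g_v$ and $g'_v$, and cuts off $|Y_0|/t-1$ new components. For a wall vertex $v\notin S$, the block of $v$ is inactive, so $Q_v$ is attached to a single arc and merges no components. Therefore
\[ t\cdot c(G'-S')-|S'|=t(|S|+1)+|S|(|Y_0|-t)-|S||Y_0|=t>0. \qedhere \]
\end{proof}

\begin{claim}\label{cl:lowno}
If $G'$ has a $t$-violating set, then $\varphi$ is satisfiable.
\end{claim}

\begin{proof}
Let $S'$ be such a set. Put $S=S'\cap V(G^-)$ and $Y_v=S'\cap V(Q_v-v)$. Let $\chi_v$ be $1$ if $v\in S$ and $0$ otherwise. A component of $G'-S'$ that avoids $G^-$ lies in some $Q_v-v$. Among the components lying in $Q_v-v$, let $i_v$ count those that avoid $g_v$ and $g'_v$, and let $\varepsilon_v$ count the others. Then
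\[ c(G'-S')\le c(G^--S)+\sum_v(i_v+\varepsilon_v). \]
If $i_v\ge1$, deleting $S'\cap V(Q_v)$ from the corresponding copy of $K$ leaves these $i_v$ components and the component of $o$. As $K$ is $t$-tough,
\begin{equation}\label{eq:bud}
t(i_v+1)\le|Y_v|+\chi_v .
\end{equation}
Hence $t\,i_v\le|Y_v|+(1-t)\chi_v$ for every $v$. Also $\varepsilon_v\le1$, because $g_v$ and $g'_v$ are adjacent. If $\varepsilon_v=1$, then $S$ contains at least $d+1$ vertices of $U_v$. So $t\,\varepsilon_v\le(1-t)|S\cap U_v|$.

Suppose that $S=\emptyset$. Then $c(G^--S)=1$, all $\varepsilon_v$ are zero, and some $i_v$ is positive. Now~\eqref{eq:bud} gives $t\cdot c(G'-S')\le\sum_v|Y_v|=|S'|$, a contradiction. So $S\ne\emptyset$. The sets $\{v\}\cup U_v$ are pairwise disjoint, and summing our bounds yields
\[ 0<t\cdot c(G'-S')-|S'|\le t\cdot c(G^--S)+(1-t)|S|-|S|=t\big(c(G^--S)-|S|\big). \]
Thus $c(G^--S)>|S|\ge1$. So $S$ is $1$-violating in $G^-$, and $\varphi$ is satisfiable.
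\end{proof}

Claims~\ref{cl:lowyes} and~\ref{cl:lowno} prove Theorem~\ref{thm:low}.
\end{proof}

Theorems~\ref{thm:high} and~\ref{thm:low}, with membership in coNP, give Theorem~\ref{thm:main}.

\section{Conclusion}

Several hard problems become easy on highly connected planar graphs. For example, every $4$-connected triangulation has a Hamiltonian cycle. We have shown that computing toughness remains NP-hard even on these graphs. On triangulations in general, recognizing $t$-tough graphs is trivial up to $t=\frac12$ and is coNP-complete for every rational $t$ from there up to and including $2$.

Our result leaves one range undecided. A non-complete planar graph has a vertex cut of size at most five, so \Tough\ is trivial on planar graphs for $t>\frac52$. Our proof does not cover $2<t\le\frac52$, because two vertices suffice to cut the strip. What is the complexity of \Tough\ on planar graphs in this range? In particular, is it NP-hard to compute the toughness of a $5$-connected triangulation?

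\end{document}
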